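\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\les}{\lesssim}
\newcommand{\jy}{\langle y\rangle}
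\newcommand{\va}{v_{\mathrm{ap}}}
\newcommand{\hsw}{h_{\mathrm{sw}}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}

\title[A short proof of vorticity blowup]{A short proof of vorticity blowup for the compressible Euler equations in $\mathbb{R}^d$, $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Chen showed that in every dimension $d\geq 3$ a smooth, localized, non-vacuous solution of the isentropic Euler equations can implode on a sphere $S^{d-2}$ with unbounded vorticity. We give a short proof of this theorem that uses no stability theory. We correct the planar self-similar implosion to infinite order at the singular point, and then solve the equations backward from the singular time. The vorticity comes from one explicit term of the expansion. Each correction involves finitely many angular modes, so no angular repulsivity of the profile is needed.
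\end{abstract}

\maketitle

\section{Introduction}

The motion of an isentropic ideal gas in $\R^d$, with velocity $\uu$, density $\rho>0$ and adiabatic exponent $\gamma>1$, is governed by
\begin{equation}\label{eq:euler0}
\pa_t(\rho\uu)+\div(\rho\uu\otimes\uu)+\na\big(\tfrac1\gamma\rho^\gamma\big)=0,
\qquad
\pa_t\rho+\div(\rho\uu)=0 .
\end{equation}
Smooth solutions can break down in finite time \cite{Lax,Sideris}. Two mechanisms have been described in detail. At a shock \cite{Chr,LS,BSV}, the gradient of the solution becomes infinite while the solution stays bounded. At an implosion \cite{MRRS1,MRRS2}, the density and the velocity themselves become infinite. The vorticity is bounded at the shocks of \cite{BSV}, and it vanishes for a radial implosion.

Chen, Cialdea, Shkoller and Vicol \cite{CCSV} obtained vorticity blowup in the plane by adding a swirl to a radial implosion. Chen \cite{Chen} reached all dimensions $d\geq3$ by placing the planar implosion in the meridian half-plane of an axisymmetric flow. The curvature of the resulting sphere of singular points destroys the radial symmetry in that half-plane. For this reason the proof in \cite{Chen} develops a finite co-dimension stability theory for non-radial perturbations, and then shows that the selection of the unstable modes does not cancel the vorticity.

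The purpose of this paper is to prove the main theorem of \cite{Chen} by a direct construction. Our inputs are the planar profile of \cite{MRRS1} with its basic properties, the local theory of symmetric hyperbolic systems, and the analytic Fredholm theorem. No result of \cite{Chen} is used.

\subsection{Axisymmetry in $\R^d$}
We work in the setting of \cite{Chen}. Let $\al=\frac{\gamma-1}{2}$ and $\sigma=\frac1\al\rho^\al$. Write $x=(x',x_d)\in\R^{d-1}\times\R$, fix $R_c>0$, and put $\zeta=(|x'|-R_c,\,x_d)$. Consider flows for which $\sigma$ depends only on $(\zeta,t)$ and the velocity is $\big(u_1(\zeta,t)\,x'/|x'|,\ u_2(\zeta,t)\big)$. From now on $\uu=(u_1,u_2)$, and $\na$, $\div$ act on two variables. Then \eqref{eq:euler0} becomes
\begin{equation}\label{eq:euler}
\pa_t\uu+\uu\cdot\na\uu+\al\sigma\na\sigma=0,
\qquad
\pa_t\sigma+\uu\cdot\na\sigma+\al\sigma\div\uu+\al(d-2)\frac{u_1\sigma}{R_c+\zeta_1}=0 ,
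\end{equation}
and the angular component of the vorticity is
\[
\omega=\pa_2u_1-\pa_1u_2 .
\]
Our solutions will equal a constant state at rest for $|\zeta|\geq R_c/2$. Such a solution may be regarded as a function of $\zeta\in\R^2$. If it is smooth and $\sigma>0$, it defines a smooth solution of \eqref{eq:euler0} on all of $\R^d$. The point $\zeta=0$ represents the sphere $\mathbf S=\{|x'|=R_c,\ x_d=0\}$.

\subsection{The main result}
The exceptional set $\Gamma$, the admissible speeds $r$ and the profiles $(\bar\UU,\bar\Sigma)$ are those of \cite{MRRS1}. They are recalled in Theorem \ref{thm:profile}.

\begin{theorem}[\bf Main result]\label{thm:main}
Let $d\geq3$, $\gamma\notin\Gamma$ and $T>0$, and let $r$ be an admissible blowup speed. There are constants $C_s\geq1$ and $c_0,\sigma_\infty>0$ such that, for every $R_c>4C_s^2$, the system \eqref{eq:euler} has a $C^\infty$ solution on $[0,T)$ with the following properties.
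\begin{itemize}
\item[(a)] For all $t\in[0,T)$ we have $\sigma\geq\sigma_\infty/2$ and
\[
\supp\uu(t)\cup\supp(\sigma(t)-\sigma_\infty)\subset\{|\zeta|<C_s\}.
\]
In particular $\uu(\cdot,0)\in C_c^\infty$, and the solution is constant at distance at least $C_sR_c^{1/2}$ from $\mathbf S$, where $C_sR_c^{1/2}<R_c/2$.
\item[(b)] The solution implodes on $\mathbf S$ at time $T$. For every $y\in\R^2$,
\[
\lim_{t\to T^-}r(T-t)^{1-1/r}(\uu,\sigma)\big((T-t)^{1/r}y,t\big)=(\bar\UU,\bar\Sigma)(y).
\]
\item[(c)] The vorticity blows up on $\mathbf S$. For all $t\in[0,T)$,
\[
\tfrac12c_0\,(T-t)^{-\frac{r-1}{r\al}}\leq\omega(0,t)\leq\tfrac32c_0\,(T-t)^{-\frac{r-1}{r\al}},
\]
and $(T-t)^{\frac{r-1}{r\al}}\omega(0,t)\to c_0$ as $t\to T^-$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1]{Chen}. The bound on the support that is independent of $R_c$, and the limit in (c), come from the proof at no extra cost.

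\begin{remark}[\bf The set of initial data]
The argument of \cite{Chen} also shows that blowup occurs for a set of data of finite co-dimension. That statement is not part of Theorem \ref{thm:main}, and we do not reprove it.
\end{remark}

\begin{remark}[\bf Upper bounds]
The construction gives $\|(\uu,\sigma)(t)\|_{L^\infty}\les(T-t)^{1/r-1}$. The quantity $\omega/(\rho(R_c+\zeta_1)^{d-2})$ is transported by $\uu$, so the rate in (c) is also that of $\|\omega(t)\|_{L^\infty}$.
\end{remark}

\subsection{Recent results on implosion}
Smooth self-similar profiles were first constructed by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS1}, and further ones were found in \cite{BCG}. Their finite co-dimension stability was proved for radial perturbations in \cite{MRRS2,BCG}, and for non-radial ones in three dimensions in \cite{CGSS}. Cicortas, Rodnianski and Sandine \cite{CRS} showed that small perturbations of these implosions can form a shock first. Smooth implosions with better stability properties exist for the non-isentropic equations \cite{CSV}. To our knowledge, \cite{Chen} contains the only earlier proof of vorticity blowup on $\mathbf S$. The works closest to ours in method are discussed in Section \ref{sec:compare}.

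\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:setup} fixes the setting and outlines the argument. In Section \ref{sec:lin} we solve the linearized equations. In Section \ref{sec:app} we build an approximate solution. In Section \ref{sec:non} we correct it to an exact one and prove Theorem \ref{thm:main}.

\section{Setup in the self-similar variables and ideas of the proof}\label{sec:setup}

\subsection{Self-similar coordinates}
Let $v=(u_1,u_2,\sigma)$, let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and identify $n\in\R^2$ with $(n,0)$. The symmetric matrix $E_n=n\otimes e_3+e_3\otimes n$ has eigenvalues $0,\pm|n|$. We write $E_j=E_{e_j}$ and, summing over repeated indices in $\{1,2\}$,
\[
A_j(v)=u_jI+\al\sigma E_j,\qquad Q(v,w)=A_j(v)\pa_jw .
\]
Let $B$ be the symmetric bilinear map with $B(v,v)=\al(d-2)u_1\sigma e_3$. Then \eqref{eq:euler} reads
\begin{equation}\label{eq:sys}
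\pa_tv+Q(v,v)+\frac{B(v,v)}{R_c+\zeta_1}=0 .
\end{equation}
Until the last step of the proof, the singular time is $t=0$ and we work in $t<0$. With $\jy=(1+|y|^2)^{1/2}$, set
\[
s=-\tfrac1r\log|t|,\qquad y=e^s\zeta,\qquad \xi=|y|,\qquad
\vr=e^{-s}\jy=\big(|t|^{2/r}+|\zeta|^2\big)^{1/2}.
\]
The function $\vr$ measures the distance to the singular point. We denote by $\theta$ the polar angle of $y$.

\subsection{Self-similar blowup profiles}
We quote the following result of \cite{MRRS1} in the form recorded in \cite[Theorem 2.1 and Lemma 2.2]{CCSV}.

\begin{theorem}[\bf The planar profiles]\label{thm:profile}
There is an at most countable set $\Gamma$ such that each $\gamma\in(1,\infty)\setminus\Gamma$ has a sequence of admissible speeds $r$, satisfying
\begin{equation}\label{eq:range}
1<r<\frac{1+2\al}{1+\al\sqrt2}\ \ \text{if }\al>\tfrac12,
\qquad
1<r<1+\frac{\al}{(1+\sqrt\al)^2}\ \ \text{if }\al<\tfrac12,
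\end{equation}
for which the following holds. There is a smooth function $\bar V=(\bar\UU,\bar\Sigma)$ on $\R^2$, with $\bar\UU=\bar U(\xi)y/\xi$ and $\bar\Sigma=\bar\Sigma(\xi)>0$, such that
\[
\bar v=(\bar\uu,\bar\sigma)=\tfrac1re^{(r-1)s}\,\bar V(y)
\]
solves the planar Euler equations $\pa_t\bar v+Q(\bar v,\bar v)=0$. Moreover, there are $\kappa>0$ and $\xi_1>\xi_s>0$ with
\begin{align}
|\na^k\bar V|&\les_k\jy^{1-r-k} &&\text{for } k\geq0,\label{eq:decay}\\
1+\bar U'-\al|\bar\Sigma'|&>\kappa &&\text{for } 0\leq\xi\leq\xi_1,\label{eq:rep}\\
\xi+\bar U-\al\bar\Sigma&>0 &&\text{for } \xi>\xi_s.\label{eq:out}
\end{align}
\end{theorem}

We record two consequences. First, \eqref{eq:range} gives $r-1<\min(\al,1)$. Hence $r<2$, and the exponents
\begin{equation}\label{eq:nu}
\nu=r-\frac{r-1}{\al},\qquad \delta=\min(1,\nu)
\qquad\text{satisfy}\qquad 0<\delta\leq\nu<2\delta .
\end{equation}
Second, the equation for $\bar\sigma$ says that $(\xi+\bar U)\bar\Sigma'/\bar\Sigma=1-r-\al\div\bar\UU$. By \eqref{eq:decay}, the derivative of $\log(\xi^{r-1}\bar\Sigma)$ is $O(\xi^{-1-r})$ at infinity. Therefore
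\begin{equation}\label{eq:lower}
\bar\sigma\gtrsim\vr^{1-r}.
\end{equation}
We write $\bar\rho=(\al\bar\sigma)^{1/\al}$ for the density of the planar implosion, so that
\begin{equation}\label{eq:rho0}
\bar\rho(0,t)=\big(\al\bar\Sigma(0)/r\big)^{1/\al}\,|t|^{-\frac{r-1}{r\al}},
\qquad |t|^{-\frac{r-1}{r\al}}=\vr(0,t)^{\nu-r}.
\end{equation}

\subsection{Linearization around the profile}
The linearization of the planar equations at $\bar v$ is
\[
\cL h=\pa_th+Q(\bar v,h)+Q(h,\bar v).
\]
Since $\pa_t=\frac1re^{rs}(\pa_s+y\cdot\na_y)$ and $\na_\zeta=e^s\na_y$, in the variables $(y,s)$ we have
\begin{equation}\label{eq:L}
\cL=\tfrac1re^{rs}(\pa_s+L),\qquad LH=M_j\pa_jH+A_j(H)\pa_j\bar V,\qquad M_j=y_jI+A_j(\bar V).
\end{equation}
For $n=y/\xi$, the matrix $n_jM_j=(\xi+\bar U)I+\al\bar\Sigma E_n$ is positive definite when $\xi>\xi_s$, by \eqref{eq:out}.

\subsection{Ideas of the proof}
The profile has size $\vr^{1-r}$. The curvature term in \eqref{eq:sys} is smaller than the other terms by one power of $\vr$. We proceed in three steps.

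\smallskip
\noindent\textbf{(a) Linear solvability.}
The equation $\cL h=f$ can be solved among finite sums of terms $\vr^b(\log\vr)^pF(y)$, with $h$ smaller than $f$ by a factor $\vr^r$. An eigenvalue of $L$, stable or not, costs at most some additional logarithms. We solve first on the disc $\xi\leq\xi_1$, and then continue outward by an ordinary differential equation.

\smallskip
\noindent\textbf{(b) An expansion that carries vorticity.}
The operator $\cL$ annihilates an explicit swirl $\hsw$, of relative size $\vr^\nu$, whose vorticity is exactly $\bar\rho$. Starting from $\bar v+\hsw$, we remove the error order by order. The first curvature correction has no vorticity at $\zeta=0$, by parity. All later corrections are smaller than $\hsw$, because $2\delta>\nu$.

\smallskip
\noindent\textbf{(c) Solving backward.}
The resulting error vanishes to infinite order at the singular point. Backward in time, an energy with weight comparable to $\vr^{-rN}$ has a damping term proportional to $N$. For large $N$ it absorbs every other term, whatever its sign. This gives an exact solution with the same expansion.

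\subsection{Comparison with existing works}\label{sec:compare}
The reduction to \eqref{eq:euler} is from \cite{Chen}. The fact that a radial swirl decouples in the linearized equations is from \cite{CCSV}.

The scheme (a)--(c) follows the construction of Shao, Wei and Zhang \cite{SWZ} for the defocusing wave equation. They invert a radial linearized operator on functions with logarithmic terms, using meromorphic dependence on the exponent, sum the resulting series, and solve backward in time. Backward constructions go back at least to \cite{Merle,KST}; see \cite{Kadar} for a recent one. Unlike \cite{SWZ}, we treat a non-radial system in the whole plane, and we replace the analysis of singular differential equations by an energy estimate. That estimate is a form of the repulsivity, or red-shift, estimate of \cite{MRRS2,Warnick}. We deduce meromorphy from it by the classical quasi-compactness argument (see \cite{Hennion}). The localization of an exact self-similar implosion by a cutoff and a correction also appears in \cite{JSWZZ}.

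Several parts of \cite{Chen} have no counterpart here:
\begin{itemize}
\item the angular repulsivity condition, its phase-plane proof, and the weights adapted to the profile;
\item the splitting into stable and unstable parts, and the decay estimates for the swirl;
\item the fixed point argument that selects the initial data;
\item the nonlinear estimates for the support and for the particle trajectories.
\end{itemize}
We need only two energy estimates: an unweighted one on a disc (Lemma \ref{lem:Hk}) and one with a power weight (Lemma \ref{lem:energy}).

\subsection{Notation and function classes}
Constants may depend on $d$, $\gamma$, $r$ and the profile, and on the parameters shown as subscripts. They do not depend on $R_c\geq4$. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Classes of vector-valued functions are defined componentwise.

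\smallskip
\noindent\emph{Angular modes.}
Let $O_\theta$ be the rotation of $\R^2$ by the angle $\theta$. It acts on $\C^3$ through the first two components. A $\C^3$-valued function $H$ \emph{has mode} $m\in\mathbb Z$ if $H(O_\theta y)=e^{im\theta}O_\theta H(y)$ for all $\theta$. The components of $\na^kH$ are then trigonometric polynomials of degree at most $|m|+1+k$ on each circle $\xi=\mathrm{const}$. The operator $L$ commutes with rotations, so it preserves modes.

\smallskip
\noindent\emph{Terms of the expansion.}
Let $\cS$ be the algebra of smooth functions $F:\R^2\to\C$ that satisfy $|\na^kF|\les_{k,F}\jy^{-k}$ for all $k\geq0$ and are trigonometric polynomials in $\theta$, of degree bounded independently of $\xi$. By expanding $O_{-\theta}F(O_\theta y)$ in a Fourier series, we see that each $F\in\cS^3$ is a finite sum of elements of $\cS^3$ with a single mode. Let $\cP_a$ consist of the finite sums of functions
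\[
\vr^b(\log\vr)^pF(y),\qquad b\in[a,\infty),\quad p\in\{0,1,2,\dots\},\quad F\in\cS .
\]
We have $\na_\zeta\vr=y/\jy$, $\ \na_\zeta[F(y)]=\vr^{-1}\jy(\na F)(y)$, $\ \zeta=\vr y/\jy$ and $\bar v=\frac1r\vr^{1-r}\jy^{r-1}\bar V$. Hence
\begin{equation}\label{eq:rules}
\cP_a\cP_b\subset\cP_{a+b},\qquad \na_\zeta\cP_a\subset\cP_{a-1},\qquad \zeta_1\in\cP_1,\qquad \bar v\in\cP_{1-r}.
\end{equation}

\noindent\emph{Remainders.}
We write $f\in\cO_a$ if $f$ is smooth and
\[
|\na_\zeta^kf|\les_{k,f}\vr^{a-k}\qquad\text{for all $k\geq0$, on the region } |\zeta|\leq1,\ -1\leq t<0 .
\]
These classes obey the first two rules in \eqref{eq:rules}. They decrease as $a$ increases, and $\cP_a\subset\cO_b$ whenever $b<a$. We write $f\in\cO'_a$ if $f\in\cO_a$ and $\pa_tf\in\cO_{a-r}$. For instance $\bar v\in\cO'_{1-r}$, and $\vr\in\cO'_1$ because $\pa_t\vr=-\frac1r\vr^{1-r}\jy^{r-2}$ and $r<2$. A function is \emph{flat} if it lies in every $\cO_a$.

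\section{Linear analysis}\label{sec:lin}

The aim of this section is the following statement.

\begin{proposition}\label{prop:lin}
For every $a\in\R$ and $f\in\cP_{a-r}$ there is $h\in\cP_a$ with $\cL h=f$. If $f$ has mode $m$, then $h$ can be taken to have mode $m$.
\end{proposition}

Since $\cL$ has real coefficients, we may take $h$ real when $f$ is real.

\subsection{$H^k$ estimates on a disc}
Let $\D=\{\xi\leq\xi_1\}$. In this section $\|\cdot\|$ is the norm of $L^2(\D;\C^3)$, and $\|H\|_k^2=\|\na^kH\|^2+\|H\|^2$, where $\na^kH$ lists all ordered derivatives of order $k$. The norm $\|\cdot\|_k$ is equivalent to that of $H^k(\D)$.

\begin{lemma}\label{lem:Hk}
For each $H_0\in C^\infty(\D)$, the problem $\pa_sH+LH=0$, $H(0)=H_0$, has a unique smooth solution $H(s)=e^{-sL}H_0$ on $\D\times[0,\infty)$. If $H_0$ has mode $m$, then so does $H(s)$, and
\begin{equation}\label{eq:Hk}
\|e^{-sL}H_0\|_k\leq e^{(C_0-\kappa k)s}\|H_0\|_k+C_{k,m}\|H_0\|\qquad\text{for } 0\leq s\leq1,\ k\geq1 .
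\end{equation}
The constant $C_0$ is independent of $k$ and $m$.
\end{lemma}

\begin{proof}
The matrices $M_j$ are symmetric, and $n_jM_j>0$ on $\pa\D$. Integration by parts therefore gives a constant $C_1$ such that
\begin{equation}\label{eq:L2}
\Re\int_\D LZ\cdot\overline Z\geq-C_1\|Z\|^2\qquad\text{for all } Z\in C^\infty(\D).
\end{equation}
Thus $\|H(s)\|\leq e^{C_1s}\|H_0\|$. This implies uniqueness, and hence the preservation of modes. For existence, extend $H_0$ to a function in $C_c^\infty(\R^2)$, cut off the coefficients of $L$ outside $\D$, solve the resulting linear symmetric hyperbolic system in the plane, and restrict to $\D$.

Apply $k$ derivatives to the equation, pair with $\na^kH$, and use \eqref{eq:L2}. The only commutator terms of order $k$ are those in which exactly one derivative falls on $M_j$. Hence
\begin{equation}\label{eq:comm}
\frac12\frac{d}{ds}\|\na^kH\|^2\leq C_1\|\na^kH\|^2-k\sum_{J\in\{1,2\}^{k-1}}\int_\D q(\pa_JH)+C_k\|H\|_{H^{k-1}}\|\na^kH\|,
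\end{equation}
where $\pa_J=\pa_{j_1}\cdots\pa_{j_{k-1}}$ and $q(Z)=\Re\big((\pa_iM_j)\pa_jZ\cdot\overline{\pa_iZ}\big)$. With $n=y/\xi$ and $n^\perp=(-n_2,n_1)$, we have
\[
\pa_iM_j=\Big((1+\bar U')\delta_{ij}+\Big(\frac{\bar U}{\xi}-\bar U'\Big)n_i^\perp n_j^\perp\Big)I+\al\bar\Sigma'n_iE_j .
\]
Let $\pa_\theta=y_1\pa_2-y_2\pa_1$ act on each component. Then
\[
q(Z)=(1+\bar U')|\na Z|^2+\Big(\frac{\bar U}{\xi}-\bar U'\Big)\frac{|\pa_\theta Z|^2}{\xi^2}
+\al\bar\Sigma'\,\Re\Big(\Big(E_n\pa_\xi Z+E_{n^\perp}\frac{\pa_\theta Z}{\xi}\Big)\cdot\overline{\pa_\xi Z}\Big).
\]
Smoothness at the origin gives $|\bar U/\xi-\bar U'|+|\bar\Sigma'|\les\xi$. Together with \eqref{eq:rep} and $|\pa_\theta Z|\leq\xi|\na Z|$, this yields
\[
q(Z)\geq\kappa|\na Z|^2-C|\pa_\theta Z||\na Z| .
\]
Since $H$ has mode $m$, Parseval's identity gives $\|\pa_\theta\pa_JH\|\leq(|m|+k)\|\pa_JH\|$. So the angular term is of lower order, and it can be included in the last term of \eqref{eq:comm}, with a constant $C_{k,m}$. By the interpolation inequality $\|H\|_{H^{k-1}}\leq\epsilon\|\na^kH\|+C_{k,\epsilon}\|H\|$, we obtain
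\[
\frac12\frac d{ds}\|\na^kH\|^2\leq(C_1+1-\kappa k)\|\na^kH\|^2+C_{k,m}\|H\|^2 .
\]
Gr\"onwall's inequality and the $L^2$ bound give \eqref{eq:Hk} with $C_0=C_1+1$.
\end{proof}

\subsection{Continuation of the resolvent}
Fix $m$, and let $X^k$ be the closure of the smooth functions of mode $m$ on $\D$ in the norm $\|\cdot\|_k$. We use the analytic Fredholm theorem \cite[Theorem VI.14]{RS}: if $K(\lambda)$ is a holomorphic family of compact operators on a connected open set, and $1-K(\lambda)$ is invertible at one point, then $(1-K(\lambda))^{-1}$ is meromorphic.

\begin{lemma}\label{lem:res}
Let $F\in C^\infty(\D)$ have mode $m$. There is a function $\lambda\mapsto\cR(\lambda)F$, meromorphic on $\C$ with values in $X^k$ for every $k\geq1$, such that $(\lambda+L)\cR(\lambda)F=F$.
\end{lemma}

\begin{proof}
Fix $k\geq1$. By \eqref{eq:Hk}, $S=e^{-L}$ extends to a bounded operator on $X^k$. The embedding $X^k\subset L^2$ is compact, so there is an orthogonal projection $\Pi$ of finite rank on $X^k$ such that $C_{k,m}\|(1-\Pi)H\|\leq e^{C_0-\kappa k}\|H\|_k$ for all $H\in X^k$. By \eqref{eq:Hk}, the operator $S(1-\Pi)$ has norm at most $2e^{C_0-\kappa k}$.

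On the half-plane $\Re\lambda>C_0+1-\kappa k$, the operator $1-e^{-\lambda}S(1-\Pi)$ therefore has a holomorphic inverse. The operator $1-e^{-\lambda}S$ differs from it by a term of finite rank, and is invertible for large $\Re\lambda$. Hence
\[
\cR(\lambda)F=(1-e^{-\lambda}S)^{-1}\int_0^1e^{-\lambda s}e^{-sL}F\,ds
\]
is meromorphic on this half-plane, with values in $X^k$.

For large $\Re\lambda$, the Neumann series gives $\cR(\lambda)F=\int_0^\infty e^{-\lambda s}e^{-sL}F\,ds$. This expression does not depend on $k$, and an integration by parts in $s$ shows that $(\lambda+L)\cR(\lambda)F=F$. Both facts persist by analytic continuation, since $L:X^k\to L^2$ is bounded. As $k\to\infty$, the half-planes exhaust $\C$.
\end{proof}

\subsection{Extension to the far-field}

\begin{lemma}\label{lem:ext}
Let $f=\vr^{b-r}(\log\vr)^pF(y)$, where $F\in\cS^3$ has mode $m$. Suppose that
\begin{equation}\label{eq:ansatz}
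h=\sum_{q=0}^{\bar q}\vr^b(\log\vr)^qZ_q(y),\qquad \bar q\geq p,
\end{equation}
solves $\cL h=f$ for $y\in\D$, where each $Z_q\in C^\infty(\D)$ has mode $m$. Then the $Z_q$ have unique smooth extensions of mode $m$ to $\R^2$ for which $\cL h=f$. These extensions belong to $\cS^3$.
\end{lemma}

\begin{proof}
Since $\log\vr=\log\jy-s$, we have
\[
(\pa_s+M_j\pa_j)\log\vr=G(y),\qquad G=\jy^{-2}\big(y_jA_j(\bar V)-I\big).
\]
By \eqref{eq:decay} and $r<2$, the entries of $\jy^rG$ lie in $\cS$. Use \eqref{eq:L} and $e^{-rs}=\vr^r\jy^{-r}$, and compare powers of $\log\vr$. The equation $\cL h=f$ is equivalent to
\begin{equation}\label{eq:Zq}
LZ_q+G\big(bZ_q+(q+1)Z_{q+1}\big)=r\delta_{pq}\jy^{-r}F,\qquad 0\leq q\leq\bar q,\quad Z_{\bar q+1}=0 .
\end{equation}
Both sides have mode $m$, so it suffices to impose \eqref{eq:Zq} on the ray $y=(\xi,0)$. There
\[
\pa_1=\pa_\xi,\qquad \pa_2Z_q=\xi^{-1}(im+O_0')Z_q,\qquad M_1=(\xi+\bar U)I+\al\bar\Sigma E_1,\qquad M_2=\al\bar\Sigma E_2,
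\]
where $O'_0$ is the derivative of $O_\theta$ at $\theta=0$. The matrix $M_1$ is invertible for $\xi>\xi_s$, and $|\pa_\xi^kM_1^{-1}|\les_k\xi^{-1-k}$ for $\xi\geq\xi_1$. Every other coefficient in \eqref{eq:Zq}, and the right side, is $O(\xi^{-r})$, with the gain of $\xi^{-1}$ for each derivative.

Thus $Z=(Z_0,\dots,Z_{\bar q})$ must solve a linear system $Z'=\mathbf a(\xi)Z+\mathbf b(\xi)$, whose coefficients are smooth on $(\xi_s,\infty)$ and satisfy
\[
|\pa_\xi^k\mathbf a|+|\pa_\xi^k\mathbf b|\leq C_k\,\xi^{-1-r-k}\qquad\text{for }\xi\geq\xi_1 .
\]
The given solution on $(\xi_s,\xi_1]$ extends uniquely and smoothly to $(\xi_s,\infty)$. It is bounded by Gr\"onwall's inequality. Differentiating the system gives $\pa_\xi^kZ=O(\xi^{-r-k})$ for $k\geq1$. The functions of mode $m$ with these values on the ray therefore lie in $\cS^3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}
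By linearity, we may assume that $f=\vr^{b-r}(\log\vr)^pF(y)$, where $b\geq a$ and $F\in\cS^3$ has mode $m$. By \eqref{eq:L}, on $\D$ we must solve
\[
(\pa_s+L)h=re^{-rs}f=e^{-bs}\sum_{q=0}^ps^qF_q(y),
\]
where the $F_q$ are smooth and have mode $m$. Lemma \ref{lem:res} gives $(\pa_s+L)\big(e^{\lambda s}\cR(\lambda)F_q\big)=e^{\lambda s}F_q$. Hence
\[
h=\sum_{q=0}^pq!\,\Res_{\lambda=-b}\frac{e^{\lambda s}\,\cR(\lambda)F_q}{(\lambda+b)^{q+1}}
\]
is a solution on $\D$. It is $e^{-bs}$ times a polynomial in $s$, with coefficients in $\bigcap_kX^k\subset C^\infty(\D)$. Substituting $s=\log\jy-\log\vr$ puts it in the form \eqref{eq:ansatz}. Lemma \ref{lem:ext} extends it to a solution in $\cP_b\subset\cP_a$. \qed

\subsection{An explicit solution with vorticity}

\begin{lemma}\label{lem:swirl}
The function
\[
\hsw(\zeta,t)=(\zeta_2,-\zeta_1,0)\int_0^1\bar\rho(\tau\zeta,t)\,\tau\,d\tau
\]
solves $\cL\hsw=0$, belongs to $\cP_{1-r+\nu}$, and has vorticity $\bar\rho$.
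\end{lemma}

\begin{proof}
Let $R=|\zeta|$, let $\bar u$ be the radial component of $\bar\uu$, and let $\mathfrak m(R,t)=\int_0^R\bar\rho(R',t)R'\,dR'$. Then $\hsw=-(\mathfrak m/R)\,n^\perp$, where $n=\zeta/R$. Its vorticity is $R^{-1}\pa_R\mathfrak m=\bar\rho$.

This field is divergence free and tangent to circles, so the third component of $\cL\hsw$ vanishes. The first two components equal
\[
-\Big(\pa_t+\bar u\,\pa_R+\frac{\bar u}{R}\Big)\Big(\frac{\mathfrak m}{R}\Big)\,n^\perp=-\frac1R(\pa_t\mathfrak m+\bar u\,\pa_R\mathfrak m)\,n^\perp .
\]
They vanish because conservation of mass gives $\pa_t\mathfrak m=-R\bar\rho\bar u$.

Finally, $\bar\rho$ is $e^{(r-1)s/\al}$ times a smooth radial function of $y$. Hence $\hsw=\vr^{1-r+\nu}Z(y)$, where $Z$ is smooth and has mode $0$. Lemma \ref{lem:ext} with $f=0$ shows that $Z\in\cS^3$.
\end{proof}

\section{The approximate solution}\label{sec:app}

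Let $R_c\geq4$ and $\psi(\zeta)=\chi(|\zeta|/2)/(R_c+\zeta_1)$. All derivatives of $\psi$ are bounded, uniformly in $R_c$. For functions whose velocity is supported in $\{|\zeta|\leq1\}$, the system \eqref{eq:sys} is the same as
\begin{equation}\label{eq:cut}
\pa_tv+Q(v,v)+\psi B(v,v)=0 .
\end{equation}
We put $\eta=\delta-\nu/2$. By \eqref{eq:nu}, we have $0<\eta<\delta$ and $\nu+\eta<2\delta$.

\begin{proposition}\label{prop:app}
There is $\ell\in(0,\frac12]$ such that, for each $R_c\geq4$, there is a smooth real function $\va=(\uu_{\mathrm{ap}},\sigma_{\mathrm{ap}})$ on $\R^2\times[-1,0)$ with the following properties. All bounds are uniform in $R_c$.
\begin{itemize}
\item[(a)] $\va=e_3$ for $|\zeta|\geq\ell$, and $\sigma_{\mathrm{ap}}\geq1$ for $|t|\leq\ell^r$.
\item[(b)] $\va-\bar v\in\cO_{1-r+\eta}$, and the error $\cE=\pa_t\va+Q(\va,\va)+\psi B(\va,\va)$ is flat.
\item[(c)] The vorticity of $\va$ at $\zeta=0$ is $\bar\rho(0,t)\big(1+O(|t|^{\eta/r})\big)$.
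\end{itemize}
\end{proposition}

\begin{proof}
Let $\e=1/R_c$. Multiplying the left side of \eqref{eq:sys} by $1+\e\zeta_1$ gives
\[
P(v)=(1+\e\zeta_1)\big(\pa_tv+Q(v,v)\big)+\e B(v,v).
\]

\noindent\textbf{Step 1. The leading corrections.}
We have $P(\bar v)=\e B(\bar v,\bar v)$. The function $B(\bar v,\bar v)$ is the real part of $\al(d-2)(\bar u_1+i\bar u_2)\bar\sigma e_3$, which lies in $\cP_{2-2r}$ and has mode $1$. By Proposition \ref{prop:lin}, there is $h_*\in\cP_{2-r}$, the real part of a function of mode $1$, with $\cL h_*=-B(\bar v,\bar v)$. Taking $\theta=\pi$ in the definition of mode $1$, we see that the first two components of $h_*$ are even in $\zeta$. So $h_*$ has no vorticity at $\zeta=0$. Set
\[
h_0=\hsw+\e h_* .
\]
By Lemma \ref{lem:swirl}, $h_0\in\cP_{1-r+\delta}$ and $\cL h_0=-P(\bar v)$, and the vorticity of $h_0$ at $\zeta=0$ is $\bar\rho(0,t)$.

\smallskip
\noindent\textbf{Step 2. The higher corrections.}
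We construct real functions $h_n$ such that, with $v_n=\bar v+\sum_{j<n}h_j$,
\begin{equation}\label{eq:ind}
h_n\in\cP_{1-r+(n+1)\delta},\qquad \cL h_n=-P(v_n)\in\cP_{1-2r+(n+1)\delta}.
\end{equation}
Step 1 is the case $n=0$. Suppose that \eqref{eq:ind} holds up to $n$, and let $g=v_n-\bar v\in\cP_{1-r+\delta}$. Expanding $P(v_n+h_n)$ and using $P(v_n)+\cL h_n=0$, we find
\[
P(v_{n+1})=\e\zeta_1\cL h_n+(1+\e\zeta_1)\big(Q(g,h_n)+Q(h_n,g)+Q(h_n,h_n)\big)+\e B(2v_n+h_n,h_n).
\]
By \eqref{eq:rules} and $\delta\leq1$, each term lies in $\cP_{1-2r+(n+2)\delta}$. Proposition \ref{prop:lin} then provides $h_{n+1}$.

Inductively, $P(v_{n+1})$ is a polynomial in $\e$ with coefficients in this class. We solve for each coefficient separately. Then every $h_n$ is a polynomial in $\e$, and its bounds are uniform for $\e\leq\frac14$. Since $\pa_th_n=\cL h_n-Q(\bar v,h_n)-Q(h_n,\bar v)$, we also have
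\begin{equation}\label{eq:hn}
h_n\in\cO'_{1-r+\mu}\qquad\text{for every }\mu<(n+1)\delta .
\end{equation}

\noindent\textbf{Step 3. Summation.}
We use Borel's construction. Since $\vr\in\cO'_1$, the functions $\chi(\vr/\ell')$, $0<\ell'\leq1$, are bounded in $\cO_0'$. By \eqref{eq:hn}, each seminorm of $\chi(\vr/\ell')h_n$ in $\cO'_{1-r+n\delta}$ tends to zero with $\ell'$. Choose $\ell_n\leq2^{-n}$, independent of $\e$, so that
\[
\big|\na^k\pa_t^i\big(\chi(\vr/\ell_n)h_n\big)\big|\leq2^{-n}\vr^{1-r+n\delta-k-ir}\qquad\text{for } k\leq n,\ i\leq1 .
\]
The sum $h=\sum_{n\geq0}\chi(\vr/\ell_n)h_n$ is locally finite for $t<0$. Each function $(1-\chi(\vr/\ell_n))h_n$ is flat, together with its time derivative. Hence
\begin{equation}\label{eq:borel}
\bar v+h-v_N\in\cO'_{1-r+N\delta}\qquad\text{for every }N\geq0 .
\end{equation}
It follows that $P(\bar v+h)-P(v_N)\in\cO_{1-2r+N\delta}$. By \eqref{eq:ind}, $P(v_N)$ lies in the same class. As $N$ is arbitrary, $P(\bar v+h)$ is flat. Moreover, \eqref{eq:borel} with $N=2$ and \eqref{eq:hn} give
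\begin{equation}\label{eq:lead}
h-h_0\in\cO_{1-r+\nu+\eta},\qquad h\in\cO_{1-r+\eta}.
\end{equation}

\noindent\textbf{Step 4. Localization.}
By \eqref{eq:lower} and \eqref{eq:lead}, the third component of $\bar v+h$ is at least $(c-C\vr^\eta)\vr^{1-r}$ for some $c>0$. Fix $\ell\leq\frac12$ so small that this is at least $1$ for $\vr\leq2\ell$. Define
\[
\va=\chi(|\zeta|/\ell)(\bar v+h)+\big(1-\chi(|\zeta|/\ell)\big)e_3 .
\]
Then (a) holds. For $|\zeta|\leq\ell/2$ we have $\va=\bar v+h$ and $\cE=P(\bar v+h)/(1+\e\zeta_1)$. For $\ell/2\leq|\zeta|\leq1$, the function $\vr$ is bounded below, and all spatial derivatives of $\va$, $\bar v$ and $\cE$ are bounded. This proves (b). Finally, by Step 1 and \eqref{eq:lead}, the vorticity at $\zeta=0$ is $\bar\rho(0,t)+O(\vr^{\nu-r+\eta})$. By \eqref{eq:rho0}, this is (c).
\end{proof}

\section{Nonlinear estimates and vorticity blowup}\label{sec:non}

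We now remove the error $\cE$.

\begin{proposition}\label{prop:exact}
There is $T_0>0$ such that, for each $R_c\geq4$, the system \eqref{eq:cut} has a smooth solution $v=\va+z$ on $\R^2\times[-T_0,0)$, where $z$ is supported in $\{|\zeta|\leq\frac34\}$ and
\begin{equation}\label{eq:flat}
|\na^jz|\les_{j,a}|t|\,\vr^a\qquad\text{for all } j\geq0,\ a\in\R .
\end{equation}
\end{proposition}

\subsection{Weighted energy estimates}
By Proposition \ref{prop:app}, $\va\in\cO_{1-r}$. Let $C_2$ be such that $|\va|\leq C_2\vr^{1-r}$ for $|\zeta|\leq1$, and define
\[
\varphi=K|t|+\vr^r,\qquad K=1+r(1+\al)(C_2+1).
\]
Then $\vr^r\leq\varphi\leq(K+1)\vr^r$, $\ \pa_t\varphi\leq-K$ and $|\na\varphi|\leq r\vr^{r-1}$. At any point where $|v|\leq(C_2+1)\vr^{1-r}$, we therefore have the matrix inequality
\begin{equation}\label{eq:time}
-\big(\pa_t\varphi\,I+A_j(v)\pa_j\varphi\big)\geq I .
\end{equation}
We use the norms
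\[
\|z\|_{k,N}^2=\sum_{|\beta|\leq k}\int_{\R^2}\varphi^{2|\beta|/r-N}\,|\pa^\beta z|^2\,d\zeta .
\]

\begin{lemma}\label{lem:energy}
Let $k\geq5$ and $\Lambda\geq1$. Let $v=\va+z$ be a smooth solution of \eqref{eq:cut} on $[t_0,t_1]\subset[-1,0)$. Suppose that $z(t_1)=0$, that $z$ is supported in $\{|\zeta|\leq1\}$, and that
\begin{equation}\label{eq:boot}
|z|\leq\vr^{1-r},\qquad |\na^jz|\leq\Lambda\vr^{1-r-j}\quad\text{for } 1\leq j\leq\tfrac{k+1}2 .
\end{equation}
Then $|\na^jz|\leq C_{k,\Lambda,a}\,|t|\,\vr^a$ for all $j\leq k-2$ and $a\in\R$. The constant does not depend on $t_0$ or $t_1$.
\end{lemma}

\begin{proof}
The difference $z$ solves
\[
\pa_tz+A_j(v)\pa_jz+Q(z,\va)+\psi B(2\va+z,z)=-\cE .
\]
For $|\beta|\leq k$, write the differentiated equation as
\[
\pa_t\pa^\beta z+A_j(v)\pa_j\pa^\beta z=-\pa^\beta\cE+R_\beta .
\]
By the Leibniz rule, $R_\beta$ is a sum of products $\na^iw\,\na^jz$ with bounded coefficients, where $w\in\{\va,z\}$, $\ j\leq|\beta|$ and $i+j\leq|\beta|+1$. When $w=z$ we may arrange that $i\leq j$, so that $i\leq\frac{k+1}2$. In all cases $|\na^iw|\les_{k,\Lambda}\vr^{1-r-i}$. Since $\vr\les1$ on the support of $z$, we obtain
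\begin{equation}\label{eq:Rbeta}
\varphi^{|\beta|/r}|R_\beta|\les_{k,\Lambda}\varphi^{-1}\sum_{j\leq k}\varphi^{j/r}|\na^jz|,
\qquad |\pa_jA_j(v)|\les_\Lambda\varphi^{-1}.
\end{equation}

Let $N\geq2k$ and $\mu=N-2|\beta|/r\geq N-2k$. By \eqref{eq:time},
\[
\big(\pa_t+A_j(v)\pa_j\big)\varphi^{-\mu}\geq\mu\,\varphi^{-\mu-1}I .
\]
Pair the equation for $\pa^\beta z$ with $2\varphi^{-\mu}\pa^\beta z$ and integrate by parts. This gives
\[
-\frac d{dt}\int\varphi^{-\mu}|\pa^\beta z|^2\leq(C_\Lambda-\mu)\int\varphi^{-\mu-1}|\pa^\beta z|^2+2\int\varphi^{-\mu}|\pa^\beta z|\big(|R_\beta|+|\pa^\beta\cE|\big).
\]
Summing over $\beta$ and using \eqref{eq:Rbeta}, we find
\[
-\frac d{dt}\|z\|_{k,N}^2\leq(C_{k,\Lambda}-N)\|z\|_{k,N+1}^2+2\|\cE\|_{k,N}\|z\|_{k,N},
\]
where $C_{k,\Lambda}$ does not depend on $N$. Take $N\geq C_{k,\Lambda}$. The error $\cE$ is flat and is supported in the unit disc, so $\|\cE(t)\|_{k,N}\les_{k,N}1$. Integrating backward from $t_1$ yields $\|z(t)\|_{k,N}\les_{k,N}|t|$.

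The function $\vr$ is $1$-Lipschitz in $\zeta$. On the disc with center $\zeta$ and radius $\vr(\zeta,t)/2$, it is therefore comparable to its value at the center. The rescaled embedding $H^2\subset L^\infty$ on this disc gives
\[
|\na^jz|\les_{k,N}\vr^{rN/2-1-j}\|z\|_{k,N}\qquad\text{for } j\leq k-2 .
\]
Since $N$ may be arbitrarily large, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exact}}
We use the standard local theory of symmetric hyperbolic systems \cite{Kato}, \cite[Chapter 16]{Taylor}. For data in $e_3+C_c^\infty$, the system \eqref{eq:cut} has a unique smooth local solution in either time direction, with $v-e_3$ continuous in time with values in every $H^k$. It continues as long as its $C^1$ norm stays bounded.

Let $T_0\leq\min(\ell^r,\frac1{4\al})$ be chosen below, and let $t_n\uparrow0$ in $(-T_0,0)$. Solve \eqref{eq:cut} backward from the data $\va(t_n)$ at time $t_n$, and write the solution as $v=\va+z_n$.

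\smallskip
\noindent\emph{Support.}
The function $w=v-e_3$ solves
\[
\pa_tw+\al E_j\pa_jw+Q(w,v)+\psi B(v+e_3,w)=0 .
\]
We regard this as a linear system for $w$. Its principal part has constant coefficients and speeds $0,\pm\al$. By finite speed of propagation, $w$ and $z_n$ vanish for $|\zeta|\geq\ell+\al T_0$, and $\ell+\al T_0\leq\frac34$.

\smallskip
\noindent\emph{Lifespan.}
The bounds $|\na^jz_n|\leq\vr^{1-r-j}$, $0\leq j\leq3$, hold near $t=t_n$. On any interval $[t_0,t_n]\subset[-T_0,0)$ where they hold, Lemma \ref{lem:energy} with $k=5$ and $\Lambda=1$ improves them to $|\na^jz_n|\leq C_3T_0\,\vr^{1-r-j}$. Here $C_3$ is independent of $n$, $T_0$ and $R_c$. We fix $T_0$ with $C_3T_0\leq\frac12$. By continuity, the solution exists on $[-T_0,t_n]$ and satisfies these bounds there. By Lemma \ref{lem:energy}, $z_n$ then satisfies \eqref{eq:flat} for $j\leq3$, uniformly in $n$.

\smallskip
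\noindent\emph{Higher derivatives.}
Let $k\geq6$, and suppose that $z_n$ satisfies \eqref{eq:flat} for $j\leq k-3$, uniformly in $n$. Since $\lfloor\frac{k+1}2\rfloor\leq k-3$, the hypothesis \eqref{eq:boot} holds with some $\Lambda=\Lambda_k$. Lemma \ref{lem:energy} then gives \eqref{eq:flat} for $j\leq k-2$. By induction, \eqref{eq:flat} holds for all $j$ on $[-T_0,t_n]$, uniformly in $n$.

\smallskip
\noindent\emph{The limit.}
The equation now bounds all space-time derivatives of $z_n$ on compact subsets of $\R^2\times[-T_0,0)$. By the Arzel\`a--Ascoli theorem, a subsequence converges there, with all derivatives, to a function $z$ with the required properties. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $R_c\geq4$, and let $v=\va+z$ be given by Proposition \ref{prop:exact}. It equals $e_3$ for $|\zeta|\geq\frac34$, so it solves \eqref{eq:sys}.

By Proposition \ref{prop:app}(b) and \eqref{eq:flat}, we have $|v-\bar v|\les\vr^{1-r+\eta}$ for $|\zeta|\leq1$. For fixed $y$ and $t\to0^-$, this gives
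\begin{equation}\label{eq:conv}
\big|r|t|^{1-1/r}v(|t|^{1/r}y,t)-\bar V(y)\big|\les|t|^{\eta/r}\jy^{1-r+\eta}\to0 .
\end{equation}
By Proposition \ref{prop:app}(a),(c) and \eqref{eq:flat},
\begin{equation}\label{eq:vort}
\sigma\geq1-C|t|,\qquad \omega(0,t)=\bar\rho(0,t)\big(1+O(|t|^{\eta/r})\big).
\end{equation}
Decrease $T_0$, independently of $R_c$, so that $T_0\leq T$ and so that $\sigma\geq\frac12$ and $\frac12\leq\omega(0,t)/\bar\rho(0,t)\leq\frac32$ on $[-T_0,0)$.

It remains to rescale the lifespan to $T$. Let $C_s=(T/T_0)^{1/r}\geq1$. Given $R_c>4C_s^2$, take the solution $v$ just constructed for the radius $R_c/C_s\geq4$, and set
\[
\tilde v(\zeta,t)=C_s^{1-r}\,v\Big(\frac{\zeta}{C_s},\frac{t-T}{C_s^r}\Big),\qquad 0\leq t<T .
\]
Each term of \eqref{eq:sys} scales by $C_s^{1-2r}$, so $\tilde v$ solves \eqref{eq:sys} with the radius $R_c$. Statement (a) holds with $\sigma_\infty=C_s^{1-r}$. The dilation leaves $\bar v$ invariant, so (b) follows from \eqref{eq:conv}. Finally, \eqref{eq:vort} and \eqref{eq:rho0} give (c) with
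\[
c_0=C_s^{-\nu}\big(\al\bar\Sigma(0)/r\big)^{1/\al}>0 .
\]
This proves Theorem \ref{thm:main}. \qed

\end{document}
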